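\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\slalg}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\git}{/\!/}

\title[Fibred density for reductive group actions]{The fibred density property for actions of reductive groups}
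\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected reductive group acting on a Stein manifold, we determine exactly when overshears generate a dense Lie subalgebra of the module spanned by the fundamental vector fields. This gives the fibred density property for a large class of categorical quotients, including those of almost all representations of each simple group other than $\SL_2$, and a description of the automorphism groups of generalized spectral balls. We also show that the property can fail for a representation of a semisimple group, even though the general fibres have the density property.
\end{abstract}

\maketitle

\section{Introduction and Results}

A Stein manifold has Varolin's density property \cite{Var01} if its complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. The notion grew out of the work of Anders\'en and Lempert \cite{AL92}; see \cite{FK22} for a survey. Andrist and Kutzschebauch \cite{AK18} introduced a version for fibrations. They established it for the quotient map of the conjugation action of $\SL_n$ on square matrices, and deduced a description of the automorphism group of the spectral ball. They then asked for which actions of reductive groups the quotient map has this property \cite[Question 1.9]{AK18}. That question is the subject of this paper.

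Throughout, $G$ is a connected reductive complex Lie group, $S$ is its commutator subgroup, and $\fg=\fz\oplus\fs$ is its Lie algebra, with centre $\fz$. The group acts holomorphically on a connected Stein manifold $X$, with categorical quotient $\pi\colon X\to X\git G$ \cite{Sno82}. An element $\xi\in\fg$ also denotes the vector field $\xi f(x)=\frac{d}{dt}\big|_{t=0}f(\exp(-t\xi)x)$, and $\hol(X)\fg$ is the $\hol(X)$-module spanned by these fields. Completeness refers to complex time, and density to the compact-open topology.

\begin{definition}
A holomorphic vector field on $X$ is \emph{fibre-preserving} if it annihilates all invariant holomorphic functions. The map $\pi$ has the \emph{fibred density property} if the complete fibre-preserving fields generate a dense Lie subalgebra of all fibre-preserving fields. The action has the \emph{Dixmier property} if every fibre-preserving field lies in $\hol(X)\fg$.
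\end{definition}

A field $f\xi$ with $f\in\hol(X)$, $\xi\in\fg$ and $\xi^2f=0$ is an \emph{overshear field}. It is fibre-preserving and complete (\cite{Var99}, \cite[Lemma 3.3]{AK18}). Its time-$1$ map is called a \emph{$G$-overshear}.

\begin{definition}
An irreducible $G$-module is \emph{exceptional} if $\fg$ is a direct sum of ideals $\fa\oplus\fa'$, where $\fa'$ acts trivially and $\fa\cong\slalg_2$ acts as on the binary forms of some odd degree $n\geq3$.
\end{definition}

Such modules exist only if $G$ has a normal subgroup isomorphic to $\SL_2$. Our general result is the following.

\begin{theorem}\label{thmover}
The overshear fields generate a dense Lie subalgebra of $\hol(X)\fg$ if and only if both of the following conditions hold:
\begin{enumerate}
\item[(F1)] every fixed point of $S$ is a fixed point of $G$;
\item[(F2)] there is no $x\in X^G$ such that $T_xX$ has an exceptional submodule.
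\end{enumerate}
If $G$ is semisimple and has no normal subgroup isomorphic to $\SL_2$, then already the linear span of the overshear fields is dense in $\hol(X)\fg$.
\end{theorem}

\begin{theorem}\label{thmfibred}
Suppose that the action has the Dixmier property and satisfies \textup{(F2)}. If \textup{(F1)} holds, then $\pi$ has the fibred density property. If $\dim\fz\leq1$, then \textup{(F1)} is also necessary.
\end{theorem}

For $\SL_n$ acting on matrices this is the fibred density theorem of \cite{AK18}. For actions without the Dixmier property, Proposition \ref{propcriterion} gives a necessary and sufficient, though less explicit, criterion under (F1) and (F2).

\begin{cor}\label{corexamples}
Let $G$ be semisimple. The quotient map has the fibred density property for:
\begin{enumerate}
\item every module without exceptional summands in which the vectors with infinite stabilizer form a set of codimension at least two;
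\item every module $V$ without exceptional summands such that $\dim V/V^G>(\dim G)^2$, provided that $\fg$ is simple;
\item simultaneous conjugation on $\fg^m$ and on $G^m$, for every $m\geq1$.
\end{enumerate}
\end{cor}

So for a simple group other than $\SL_2$, at most finitely many modules with $V^G=0$ can fail to have the property.

Apart from \cite{AK18}, the closest earlier work is that of T\'oth and Varolin \cite{TV00,TV06} on the density property of semisimple groups and their homogeneous spaces. They reduced the problem to the study of overshears in tensor products $W\otimes\fg$, and we use their reduction. They treated the groups of adjoint type and pointed out that this hypothesis is essential to their proof. For linear actions of such groups the sufficiency in Theorem \ref{thmover} is essentially theirs, and part (3) of the corollary could also be derived from their method. Theorem \ref{thmover} allows every connected reductive group and identifies the exact obstructions. The density property of general affine homogeneous spaces was obtained by other methods in \cite{DDK10,KK17}.

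\medskip

The application to the spectral ball extends as follows.

\begin{theorem}\label{thmaut}
Let $V$ be a $G$-module with the Dixmier property which satisfies \textup{(F1)} and \textup{(F2)}. Let $\Omega\subseteq V$ be a $G$-invariant balanced pseudoconvex domain on which every invariant polynomial is bounded. Then every holomorphic automorphism of $\Omega$ preserves $\Omega\cap V^G$. The $G$-overshears and the linear automorphisms of $\Omega$ generate a dense subgroup of the stabilizer of $0$ in $\mathrm{Aut}(\Omega)$. If $V^G=0$, this subgroup is therefore dense in $\mathrm{Aut}(\Omega)$.
\end{theorem}

These results might suggest that the fibred density property holds for all actions of semisimple groups. In the last section we show that it does not.

\begin{theorem}\label{thmcounter}
Let $G=\SL_5\times\SL_4$ act on the space $V$ of pairs of $5\times4$ matrices. The general fibre of $\pi\colon V\to V\git G$ is a single orbit with finite stabilizer, but $\pi$ does not have the fibred density property.
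\end{theorem}

The general fibres here have the density property by \cite{DDK10,KK17}, and (F1) and (F2) hold. Hence the Dixmier property cannot be dropped from Theorem \ref{thmfibred}, and the codimension in Corollary \ref{corexamples}(1) cannot be lowered.

Two cases remain undecided among actions with the Dixmier property. The first is that (F1) fails and $\dim\fz\geq2$. This includes the open problem of whether $(\CC^*)^k$, $k\geq2$, has the density property; see \cite{FK22}. The second is that (F2) fails. Overshears then do not suffice, but other complete fields might.

\begin{question}
Does the quotient map of $\SL_2$ acting on binary forms of odd degree $n\geq3$ have the fibred density property?
\end{question}

\section{Overshears for reductive groups}

For a finite-dimensional $G$-module $W$ put
\[
M(W)=\mathrm{span}\{w\otimes\xi \,:\, w\in W,\ \xi\in\fg,\ \xi^2w=0\}\subseteq W\otimes\fg.
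\]
This is a $G$-submodule.

We begin with $\fg=\slalg_2$. It acts on the space $R_n$ of binary forms of degree $n$ by $e_+=x\partial_y$, $e_-=y\partial_x$ and $h=x\partial_x-y\partial_y$. For $n\geq1$ we have
\[
R_n\otimes\slalg_2\cong R_{n+2}\oplus R_n\oplus R_{n-2},\qquad R_{-1}=0.
\]
Up to scalars, the projection to $R_n$ is $w\otimes\xi\mapsto\xi w$, and the projection to $R_{n-2}$ is the transvectant
\[
\tau(w\otimes e_+)=w_{yy},\qquad \tau(w\otimes h)=2w_{xy},\qquad \tau(w\otimes e_-)=-w_{xx}.
\]
The first assertion of the next lemma is due to T\'oth and Varolin \cite{TV00}.

\begin{lemma}\label{lemsl2}
If $n$ is even or $n=1$, then $M(R_n)=R_n\otimes\slalg_2$. If $n\geq3$ is odd, then $M(R_n)=\ker\tau$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. The three summands are pairwise non-isomorphic, so $M(R_n)$ contains each summand to which it projects non-trivially. The tensor $x^n\otimes e_+$ gives $R_{n+2}$, and $x^{n-1}y\otimes e_+$ gives $R_n$. For even $n$, the tensor $(xy)^{n/2}\otimes h$ gives $R_{n-2}$.

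Let $n$ be odd, and let $\xi^2w=0$ with $\xi\neq0$ and $w\neq0$. Since $h$ is invertible on $R_n$, the element $\xi$ is nilpotent, and after conjugation $\xi=e_+$. Then $x^2w_{yy}=0$, so $\tau(w\otimes\xi)=0$.
\end{proof}

The missing summand can be recovered whenever an element commuting with $\slalg_2$ acts by a non-zero scalar.

\begin{proposition}\label{proptensor}
Let $W$ be an irreducible $G$-module.
\begin{enumerate}
\item If $W$ is not exceptional, then $W\otimes\fs\subseteq M(W)$.
\item If $\fs$ acts non-trivially on $W$, then $W\otimes\fz\subseteq M(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a Cartan subalgebra $\ft\subseteq\fg$, a simple ideal $\fa\subseteq\fs$ and a root $\alpha$ of $\fa$ of minimal length. Let $\fs_\alpha\cong\slalg_2$ be the corresponding subalgebra. It commutes with $\ker\alpha\subseteq\ft$. Under $\fs_\alpha\oplus\ker\alpha$, the module $W$ is a sum of submodules $W'\cong R_n$, on each of which $\ker\alpha$ acts by a character $\chi$. We claim that
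\begin{equation}\label{eqclaim}
W'\otimes\fs_\alpha\subseteq M(W)\quad\text{if $n$ is even, or $n=1$, or $\chi\neq0$.}
\end{equation}
By Lemma \ref{lemsl2} we only have to obtain the summand $R_{n-2}$ when $n\geq3$ and $\chi\neq0$. Choose $z\in\ker\alpha$ with $\chi(z)=1$. Then
\[
x^{n-1}y\otimes\bigl(h-(n-2)z\bigr)\in M(W).
\]
As an $\fs_\alpha$-module, $W'\otimes z$ is isomorphic to $R_n$. So the $R_{n-2}$-isotypic component of this tensor equals that of $x^{n-1}y\otimes h$. It is non-zero and belongs to $M(W)$, which proves \eqref{eqclaim}.

Suppose that $\fa$ has rank at least two. Choose a root $\beta\neq\pm\alpha$ that is not orthogonal to $\alpha$. Since $\alpha$ has minimal length, it takes the value $\pm1$ on the coroot of $\beta$. If $\chi=0$, then $n\alpha/2$ is a weight of $W$, and integrality forces $n$ to be even. Thus \eqref{eqclaim} applies to every $W'$. The set of $\xi$ with $W\otimes\xi\subseteq M(W)$ is an ideal containing $\fs_\alpha$, so it contains $\fa$.

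Suppose that $\fa$ has rank one. Write $\fg=\fa\oplus\fa'$ and $W=R_n\otimes W''$, with $W''$ an irreducible $\fa'$-module. If $n$ is even or $n=1$, then \eqref{eqclaim} again applies to every $W'$. Otherwise $W''$ is non-trivial, because $W$ is not exceptional. It then contains a vector $w''$ of non-zero weight, and \eqref{eqclaim} gives $R_n\otimes w''\otimes\fa\subseteq M(W)$. Acting with $\fa'$ yields $W\otimes\fa\subseteq M(W)$.

(2) If $\fz$ acts trivially, there is nothing to prove. Otherwise $W$ is not exceptional. Let $w$ be a highest weight vector and $z\in\fz$. The highest weight does not vanish on $\ft\cap\fs$, so $(z-\eta)w=0$ for some $\eta\in\ft\cap\fs$. By (1) we get $w\otimes z\in M(W)$, and acting with $G$ gives $W\otimes z\subseteq M(W)$.
\end{proof}

\section{The Lie algebra generated by overshears}

Let $A\subseteq\hol(X)$ be the algebra of $G$-finite functions. It is a sum of irreducible $G$-modules, and it is dense in $\hol(X)$ by the Peter--Weyl theorem. We have $A=A^G\oplus A^+$, where $A^+=\fg(A)$ is the sum of the non-trivial irreducible submodules. Let $I_G$ and $I_S$ be the ideals of $A$ generated by $\fg(A)$ and $\fs(A)$.

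Let $\cA$ be the Lie algebra generated by the overshear fields with coefficients in $A$. It is $G$-stable. For a finite-dimensional submodule $W\subseteq A$, the map $w\otimes\xi\mapsto w\xi$ sends $M(W)$ into $\cA$.

We use the following standard consequences of Cartan's theorems \cite{GR79}. A family of global functions or vector fields on $X$ generates a coherent subsheaf. The space of global sections of this subsheaf is closed, and the $\hol(X)$-module spanned by the family is dense in it, with equality if the family is finite. In particular, $\hol(X)\fg$ is closed.

\begin{lemma}\label{lemideal}
For $K=G$ or $K=S$, and $m\geq1$, the closure of $I_K^m$ consists of the holomorphic functions that vanish to order at least $m$ along $X^K$.
\end{lemma}

\begin{proof}
The differentials of the functions in $A$ span every cotangent space. So $I_K$ generates the same ideal sheaf as the local coefficients of the fundamental vector fields of $K$. Outside $X^K$ this is the unit ideal. Near a fixed point the action of a maximal compact subgroup can be linearized, and the fundamental fields become linear. Their coefficients then span the linear forms vanishing on the fixed subspace. Hence $I_K$ generates the ideal sheaf of the submanifold $X^K$. The assertion follows from Cartan's theorems and the density of $A$.
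\end{proof}

The next lemma shows that brackets repair the defect of the exceptional modules, except in first order along $X^G$. The parity argument in \eqref{eqparity} comes from \cite{TV00,TV06}.

\begin{lemma}\label{lemsquare}
If $\fa\cong\slalg_2$ is an ideal of $\fg$, then $I_G^2\,\fa\subseteq\cA$.
\end{lemma}

\begin{proof}
Write $\fg=\fa\oplus\fa'$, and let $e_+,e_-,h$ be the standard basis of $\fa$. The parity of the eigenvalues of $h$ defines a $G$-stable grading $A=A_0\oplus A_1$. The set $N=\{p\in A: p\,\fa\subseteq\cA\}$ is a $G$-submodule, and it contains $A_0$ by Lemma \ref{lemsl2}.

\smallskip
\textbf{Step 1:} $(A_0\cap A^+)A_1\subseteq N$. Let $W\subseteq A_0\cap A^+$ and $W'\subseteq A_1$ be irreducible $G$-submodules.

Assume first that $\fa$ acts non-trivially on $W$. Let $u\in W'$ be a highest weight vector for $\fa$, of odd weight $n$. Since $\tau(x^n\otimes h)=0$, we have $uh\in\cA$. If $p\in A_0$ has weight $k$, then $k\neq n$ and
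\begin{equation}\label{eqparity}
[ph,uh]=(n-k)\,pu\,h.
\end{equation}
Hence $A_0u\,h\subseteq\cA$. The identities
\begin{align*}
[e_+,pu\,h]&=e_+(p)u\,h-2pu\,e_+,\\
[e_-,pu\,h]-[p\,e_-,uh]&=e_-(p)u\,h+k\,pu\,e_-
\end{align*}
now show that $pu\in N$ whenever $k\neq0$. This applies to every lowest weight vector $p\in W$ for $\fa$. The tensor product of two irreducible $\slalg_2$-modules is generated by the product of a lowest and a highest weight vector. Therefore $WW'\subseteq N$.

Assume next that $\fa$ acts trivially on $W$, so that $\fa'$ does not. If $\fa'$ acts trivially on $W'$, then both $\fa$ and $\fa'$ act non-trivially on each irreducible summand of $WW'$. None of these summands is exceptional, and Proposition \ref{proptensor} gives $WW'\subseteq N$. If $\fa'$ acts non-trivially on $W'$, the same proposition gives $W'\fa\subseteq\cA$. For $p\in W$ and $\Theta\in W'\fa$ we have $\Theta(p)=0$, so
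\[
p[h,\Theta]=[ph,\Theta]\in\cA.
\]
All eigenvalues of $[h,\cdot\,]$ on $W'\fa$ are odd, so this operator is surjective. Again $WW'\subseteq N$.

\smallskip
\textbf{Step 2.} By Step 1, $N$ contains the ideal $J$ generated by $A_0\cap A^+$. The ideal $I_G^2$ is spanned by products $pqr$ of eigenvectors of $h$ with $p,q\in A^+$. If such a product is even, it lies in $N$. If $p$ or $q$ is even, it lies in $J$. In the remaining case all three weights are odd, so two of them have a non-zero sum. The product of these two factors lies in $A_0\cap A^+$, and $pqr\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmover}]
The last assertion follows from Proposition \ref{proptensor}(1) and the density of $A$.

\smallskip
\textbf{Sufficiency.} Let $W\subseteq A$ be irreducible. If $W$ is not exceptional, then $W\fs\subseteq\cA$. Suppose that $W$ is exceptional, with $\fg=\fa\oplus\fa'$. Clearly $W\fa'\subseteq\cA$. The functions in $W$ vanish at every $x\in X^G$, and $p\mapsto d_xp$ is an equivariant map $W\to T_x^*X$. Since $W$ is self-dual, this map is zero by (F2). So $W$ lies in the closure of $I_G^2$ by Lemma \ref{lemideal}, and $W\fa\subseteq\overline{\cA}$ by Lemma \ref{lemsquare}. We conclude that $\hol(X)\fs\subseteq\overline{\cA}$.

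Let $z\in\fz$. For $q\in\fs(A)$ we have $qz\in\cA$ by Proposition \ref{proptensor}(2). For $p\in A$ and $\xi\in\fs$ it follows that
\[
p\,\xi(q)\,z=[p\xi,qz]+q\,z(p)\,\xi\in\overline{\cA}.
\]
Since $\fs(\fs(A))=\fs(A)$, this gives $I_Sz\subseteq\overline{\cA}$. By Lemma \ref{lemideal}, $pz\in\overline{\cA}$ for every $p$ that vanishes on $X^S$. By (F1) this includes all $p\in A^+$. For $p\in A^G$ the field $pz$ is an overshear field. Hence $\hol(X)\fz\subseteq\overline{\cA}$.

\smallskip
\textbf{Necessity of (F1).} Let $x\in X^S\setminus X^G$. Its stabilizer is algebraic, because $A$ separates points. So its orbit $O$ is a torus $(\CC^*)^k$ with $1\leq k\leq\dim\fz$. Every $\xi\in\fg$ restricts to an invariant field on $O$, which acts diagonally on Laurent monomials. Thus $\xi^2f=0$ implies $\xi f=0$ on $O$.

With respect to the invariant volume form of $O$, the field $f\xi$ has divergence $\xi f$. So all overshear fields lie in the closed Lie subalgebra of fields in $\hol(X)\fg$ with divergence-free restriction to $O$. This subalgebra is proper, since $\xi f(x)\neq0$ for suitable $\xi$ and $f$.

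\smallskip
\textbf{Necessity of (F2).} Let $x\in X^G$ and let $W\subseteq T_xX$ be exceptional, with $\fg=\fa\oplus\fa'$. In linearizing coordinates at $x$, the subspace $W$ defines a germ of a submanifold to which all fields $\Theta\in\hol(X)\fg$ are tangent. Expand the restriction of $\Theta$ to this germ as $\Theta_1+\Theta_2+\cdots$, where $\Theta_j$ is homogeneous of degree $j$. Then $\Theta_1\in\fa$ and $\Theta_2\in W^*\fa$.

A general binary form of degree $n\geq3$ has finite stabilizer, so $W^*\fa\cong W^*\otimes\fa\cong R_n\otimes\slalg_2$. The quadratic term of $[\Theta,\Theta']$ is $[\Theta_1,\Theta'_2]+[\Theta_2,\Theta'_1]$. Hence the condition $\tau(\Theta_2)=0$ defines a closed Lie subalgebra of $\hol(X)\fg$. If $\xi^2f=0$, then $\xi^2$ also annihilates the linear part of $f|_W$. By Lemma \ref{lemsl2}, the subalgebra therefore contains all overshear fields. It is proper, since every linear form on $W$ is the linear part of a global function.
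\end{proof}

\section{Fibred Density Property for categorical quotients}

\begin{proof}[Proof of Theorem \ref{thmfibred}]
The first assertion is immediate from Theorem \ref{thmover}. Suppose that (F1) fails and $\dim\fz\leq1$. As in the preceding proof, there is an orbit $O\cong\CC^*$. The flow of a field in $\hol(X)\fg$ preserves every orbit. So a complete fibre-preserving field restricts to a complete field on $\CC^*$, that is, to a constant multiple of $\zeta\partial_\zeta$. It therefore lies in the proper closed Lie subalgebra of fields with divergence-free restriction to $O$.
\end{proof}

To verify the Dixmier property we use two tools. The first is the theorem from which it takes its name.

\begin{theorem}[{Dixmier \cite[Th\'eor\`emes 2.4 and 2.5]{Dix79}}]\label{thmDixmier}
Let $G$ be semisimple, acting by conjugation on $X=\fg$ or on $X=G$. Every holomorphic vector field on $X$ that annihilates the invariant holomorphic functions lies in $\hol(X)\fg$.
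\end{theorem}

The second is a well-known extension argument. Conditions of this type, and the fact that almost all modules satisfy them, go back to Schwarz \cite{Sch95}.

\begin{lemma}\label{lemHartogs}
Suppose that the set $Z$ of points with positive-dimensional stabilizer has codimension at least two. Suppose also that there are $\dim X-\dim G$ invariant holomorphic functions whose differentials are generically independent. Then the action has the Dixmier property.
\end{lemma}

\begin{proof}
At a general point, the common kernel of these differentials is the tangent space of the orbit. By continuity, a fibre-preserving field is tangent to all orbits in $X\setminus Z$. On this set it is a unique holomorphic linear combination of a basis of $\fg$. The coefficients extend across $Z$ by Riemann's second extension theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corexamples}]
Condition (F1) is trivial. Condition (F2) is assumed in (1) and (2). It holds in (3) because the centre of $G$ acts trivially. It remains to check the Dixmier property.

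(1) For a connected semisimple group acting on a factorial affine variety, every rational invariant is a quotient of regular invariants \cite[Theorem 3.3]{PV94}. By Rosenlicht's theorem, the dimension of the quotient then equals the codimension of a general orbit. So Lemma \ref{lemHartogs} applies.

(2) Put $d=\dim G$ and let $0\neq\xi\in\fg$. Since $\fg$ is simple, it has a basis of $d$ conjugates of $\xi$. Therefore
\[
d^2<\dim V/V^G=\dim\fg V\leq d\cdot\dim\xi V,
\]
and $\xi$ has rank at least $d+1$ on $V$. The set $Z$ is the image of the variety of pairs $([\xi],v)\in\mathbb{P}(\fg)\times V$ with $\xi v=0$. This variety has dimension at most $(d-1)+(\dim V-d-1)=\dim V-2$. Now apply (1).

(3) For $m=1$ use Theorem \ref{thmDixmier}. Let $m\geq2$. The Lie algebra of an infinite stabilizer contains a non-zero element $\xi$ that is nilpotent or is the generator of a homomorphism $\CC^*\to G$. Such elements form countably many adjoint orbits $O$, each of dimension at least two. The zero set of the field $\xi\in O$ is the $m$-th power of its centralizer and has codimension $m\dim O$. The union of these zero sets over $\xi\in O$ has codimension at least $(m-1)\dim O\geq2$. Hence $Z$ has codimension at least two.

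This settles $\fg^m$ by (1). The argument in (1) also applies to $\widetilde G^m$, where $\widetilde G$ is the simply connected cover of $G$, because this variety is factorial. Since $G^m\git G$ is a quotient of $\widetilde G^m\git G$ by a finite group, it has dimension $(m-1)\dim G$. So Lemma \ref{lemHartogs} applies to $G^m$.
\end{proof}

Without the Dixmier property, Theorem \ref{thmover} still turns the problem into one about generating a module. The idea of looking for modules inside the Lie algebra generated by complete fields is that of Kaliman and Kutzschebauch \cite{KK08}.

\begin{proposition}\label{propcriterion}
Assume \textup{(F1)} and \textup{(F2)}. Let $\mathcal M$ be the coherent sheaf generated by $\fg$ and by all $[\xi,\Theta]$, where $\xi\in\fg$ and $\Theta$ is complete and fibre-preserving. Then $\pi$ has the fibred density property if and only if $[\xi,\Theta]$ is a section of $\mathcal M$ for every $\xi\in\fg$ and every fibre-preserving $\Theta$.
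\end{proposition}

\begin{proof}
Let $\mathcal C$ be the closed linear span of the complete fibre-preserving fields. It is stable under their flows, so it is a Lie algebra. The fibred density property says that $\mathcal C$ contains all fibre-preserving fields. The continuous map $[\xi,\cdot\,]$ sends $\mathcal C$ into the closed space $\mathcal M(X)$, which proves that the condition is necessary.

For the converse, Theorem \ref{thmover} gives $\hol(X)\fg\subseteq\mathcal C$. The identity
\[
f[\xi,\Theta]=[f\xi,\Theta]+\Theta(f)\xi
\]
then gives $\mathcal M(X)\subseteq\mathcal C$. The $G$-finite fibre-preserving fields are dense among all fibre-preserving fields. By complete reducibility and the hypothesis, each of them is the sum of a section of $\mathcal M$ and an invariant fibre-preserving field.

It remains to recall that an invariant fibre-preserving field is complete (cf.\ \cite{KLS17}). Each fibre of $\pi$ contains a closed orbit that lies in the closure of every orbit of the fibre \cite{Sno82}. The flow exists for some time $\varepsilon>0$ near a point of this closed orbit. By invariance it exists for time $\varepsilon$ on the whole fibre. Since it preserves the fibre, it exists for all times.
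\end{proof}

\section{Automorphisms of generalized spectral balls}

The proof follows the plan used for the spectral ball in \cite{RW91,AK18}: normalize the automorphism, show that it preserves the fibres, and connect it to the identity by rescaling.

\begin{proof}[Proof of Theorem \ref{thmaut}]
The germs of vector fields on $V$ that annihilate the invariant polynomials form a coherent sheaf. Its global sections are fibre-preserving, as one sees by expanding invariant functions into homogeneous polynomials. By Cartan's Theorem A and the Dixmier property, this sheaf is generated by $\fg$. By Theorem B, its sections over $\Omega$ form the module $\hol(\Omega)\fg$.

A bounded holomorphic function on $\Omega$ is constant on the entire curves $\zeta\mapsto\exp(\zeta\xi)v$, so it is $G$-invariant. The invariant polynomials are bounded by hypothesis. Hence $\hol(\Omega)\fg$ consists exactly of the fields that annihilate all bounded holomorphic functions. It follows that every automorphism preserves $\hol(\Omega)\fg$, and also its common zero set $\Omega\cap V^G$.

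Let $\Phi$ be an automorphism with $\Phi(0)=0$. Put $\Phi_\zeta(v)=\Phi(\zeta v)/\zeta$ for $0<|\zeta|\leq1$, and $\Phi_0=\Phi'(0)$. The Minkowski functional $\mu$ of $\Omega$ is plurisubharmonic. For $v\in\Omega$, the maximum principle applied to $\zeta\mapsto\mu(\Phi_\zeta(v))$ shows that $\Phi_\zeta(v)\in\Omega$. The same holds for $\Phi^{-1}$, so every $\Phi_\zeta$ is an automorphism of $\Omega$. After composing with the linear automorphism $\Phi_0^{-1}$, we may assume that $\Phi'(0)=\id$.

Let $p$ be a homogeneous invariant polynomial. Suppose that $p\circ\Phi\neq p$, and let $r$ be the lowest non-zero homogeneous term of $p\circ\Phi-p$. As in Cartan's uniqueness theorem, the lowest term of $p\circ\Phi^k-p$ is then $kr$. This contradicts the Cauchy estimates, because the functions $p\circ\Phi^k$ are uniformly bounded. So $p\circ\Phi=p$, and by homogeneity $p\circ\Phi_t=p$ for $t\in[0,1]$.

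The fields $\dot\Phi_t\circ\Phi_t^{-1}$ thus lie in $\hol(\Omega)\fg$. By Theorem \ref{thmover} for the Stein manifold $\Omega$, they are limits of Lie combinations of overshear fields. The Anders\'en--Lempert approximation \cite[Theorem 1.4 and its proof]{AK18} states that if the velocity fields of a $C^1$ path of automorphisms starting at the identity are limits of Lie combinations of given complete fields, then its endpoint is a limit of compositions of flow maps of those fields. Hence $\Phi=\Phi_1$ is a limit of compositions of $G$-overshears.
\end{proof}

\begin{example}
Theorem \ref{thmaut} gives a dense subgroup of the full automorphism group of the following domains. The Dixmier property was verified in the proof of Corollary \ref{corexamples}.
\begin{enumerate}
\item The set of $x$ in a semisimple Lie algebra for which $\operatorname{ad}x$ has spectral radius less than $1$. Invariant polynomials are bounded on it, since the semisimple parts of its elements are conjugate into a bounded subset of a Cartan subalgebra.
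\item The set of tuples $(C_1,\dots,C_m)\in\slalg_n^m$ whose joint spectral radius $\lim_k\max\|C_{i_1}\cdots C_{i_k}\|^{1/k}$ is less than $1$. Along $k=2^j$ this is a decreasing limit of plurisubharmonic functions, so the domain is pseudoconvex. The invariant polynomials are generated by the traces of the products $C_{i_1}\cdots C_{i_k}$ \cite{Pro76}, and these are bounded by $n$.
\end{enumerate}
\end{example}

\section{Homogeneous fibres, but no density}

In this section $G=\SL_5\times\SL_4$. We regard $V$ as the space of pencils $P=sP_0+tP_1$ of $5\times4$ matrices. We will find a subvariety of the zero fibre along which fibre-preserving fields can change a cross-ratio, while complete ones cannot.

The five maximal minors of $P$ are binary quartics in $(s,t)$. Let $q(P)$ be the determinant of their $5\times5$ coefficient matrix. This is a $G$-invariant polynomial, the hyperdeterminant of format $2\times4\times5$ \cite{GKZ94}. Invertible row and column operations, and linear substitutions in $(s,t)$, multiply $q$ by non-zero constants.

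Write $P=(B,b)$, where the square pencil $B$ consists of the first four rows and $b\in\CC^8$ is the last row. Up to sign, the minors are $\det B$ and the four entries of $b\operatorname{adj}B$. So $q(B,b)$ is homogeneous of degree four in $b$. The next lemma is a form of the Hautus test from control theory \cite{Hau69}.

\begin{lemma}\label{lemHautus}
The zero set of $q(B,\cdot\,)$ is a union of exactly four hyperplanes if and only if $\det B$ has exactly four distinct zeros $[s_i:t_i]$ in $\mathbb P^1$. In this case let $w_i$ span $\ker B(s_i,t_i)$. Then the hyperplanes are defined by the independent linear forms $x_i=b(s_i,t_i)w_i$, and their intersection consists of the constant linear combinations of the rows of $B$.
\end{lemma}

\begin{proof}
If $\det B\equiv0$, then $q(B,\cdot\,)\equiv0$. Otherwise we may assume that $B=s\,\id-tF$. Write $b=\gamma B+t\beta$ with constant rows $\gamma$ and $\beta$. Then $q(B,b)=q(B,t\beta)$.

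Among the minors of $(B,t\beta)$, only $\det B$ contains the monomial $s^4$. So $q(B,b)=0$ if and only if $\beta\operatorname{adj}(B)w\equiv0$ for some constant vector $w\neq0$. Expanding $(s\,\id-tF)^{-1}$ shows that this identity means $\beta F^jw=0$ for all $j\geq0$. The space of such $w$ is $F$-invariant. Hence $q(B,b)=0$ if and only if $\beta$ annihilates an eigenvector of $F$.

If $F$ has an eigenspace of dimension at least two, this holds for all $\beta$. Otherwise it defines one hyperplane for each distinct eigenvalue. If there are four distinct eigenvalues $\lambda_i$, the eigenvectors $w_i$ form a basis and $b(\lambda_i,1)w_i=\beta w_i$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcounter}]
\textbf{The general fibres.} By Lemma \ref{lemHautus}, $q\not\equiv0$. If $q(P)\neq0$, the minors have no common zero, so $P$ has rank four at every point of $\mathbb P^1$. By Kronecker's classification of pencils \cite[Chapter XII]{Gan59}, all $5\times4$ pencils with this property are equivalent under $\GL_5\times\GL_4$. Thus $\{q\neq0\}$ is a single orbit of $\CC^*\cdot G$.

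Each level set $\{q=c\}$ with $c\neq0$ is therefore a finite union of closed $G$-orbits of dimension $\dim V-1=39=\dim G$. These orbits are fibres of $\pi$, and their stabilizers are finite. It also follows that a vector field is fibre-preserving if and only if it annihilates $q$.

\smallskip
\textbf{A local normal form.} Let $Y\subset V$ be the closed subvariety of pencils whose five rows are linearly dependent over $\CC$. Every $P\in Y$ is $\SL_5$-equivalent to a pencil $(B,0)$, so the minors of $P$ are multiples of the single quartic $\det B$. Let $Y^\circ\subset Y$ be the open subset where this quartic has exactly four distinct zeros. After a local choice of ordering, their cross-ratio $\lambda$ is a holomorphic function on $Y^\circ$ with values in $\CC\setminus\{0,1\}$.

Near a point $(B^*,0)\in Y^\circ$, we can choose $(s_i,t_i)$ and $w_i$ to depend holomorphically on $B$. Since $q(B,\cdot\,)$ has degree four, Lemma \ref{lemHautus} gives $q=c(B)x_1x_2x_3x_4$, with $c$ holomorphic and nowhere zero. Rescaling $w_1$ makes $c=1$. The entries of $B$, the functions $x_i$ and four further linear forms in $b$ are local coordinates in which
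\begin{equation}\label{eqnormal}
q=x_1x_2x_3x_4,\qquad Y=\{x_1=x_2=x_3=x_4=0\},
\end{equation}
and $\lambda$ depends only on $B$.

\smallskip
\textbf{A fibre-preserving field that changes $\lambda$.} Take $P^*=(B^*,0)$, where $B^*=\operatorname{diag}(s-\lambda_it)$ with distinct $\lambda_i$. In the coordinates \eqref{eqnormal}, the coordinate field that varies $\lambda_1$ annihilates $q$ and is tangent to $Y$, but it does not annihilate $\lambda$ at $P^*$. The sheaf of fields annihilating $q$ is coherent. By Cartan's Theorem A there is a global fibre-preserving field $\Theta^*$ with the same value at $P^*$.

\smallskip
\textbf{Complete fields preserve $\lambda$.} Let $\Theta$ be a complete fibre-preserving field with flow $\varphi_\zeta$, and let $P\in Y^\circ$. Since $q\circ\varphi_\zeta=q$, the flow preserves the vanishing order of $q$ and, up to linear equivalence, its leading Taylor term. By \eqref{eqnormal}, near $P$ the set $Y$ is the locus where $q$ vanishes to order four. So $\varphi_\zeta(P)\in Y$ for small $\zeta$, and then for all $\zeta\in\CC$ by the identity theorem.

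Fix $\zeta$ and move $\varphi_\zeta(P)$ by an element of $\SL_5$ to a point $(B,0)$. The Taylor term of degree four of $q$ at this point is $q(B,\cdot\,)$. It must be linearly equivalent to $x_1x_2x_3x_4$, so its zero set consists of four hyperplanes. By Lemma \ref{lemHautus}, $\varphi_\zeta(P)\in Y^\circ$.

The four zeros therefore remain distinct for all $\zeta$. Since $\CC$ is simply connected, they can be ordered holomorphically in $\zeta$. Their cross-ratio is an entire function that omits $0$ and $1$, so it is constant by Picard's theorem.

Thus near $P^*$ every complete fibre-preserving field is tangent to $Y$ and annihilates $\lambda$ on $Y$. These two conditions define a closed Lie subalgebra which does not contain $\Theta^*$.
\end{proof}

\end{document}
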